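\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\oY}{\overline{\mathbf{Y}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\mathsf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Half-sample confidence regions with nearly exact level for a symmetric random vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
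We study confidence regions for the center of a symmetric random vector observed $n$ times, with a threshold given by a quantile over all half-samples. When $4$ divides $n$, an explicit correction of the nominal level keeps the error probability below $\alpha$ and, up to ties, within $O(\log n/n)$ of $\alpha$. This holds in every dimension, for every measurable way of measuring the error, and with no moment assumption. We also find the smallest admissible correction, including its asymptotic constant, for all levels with $\log(1/\alpha)=o(\sqrt n)$. The result improves the main theorem of Arlot, Blanchard and Roquain, which requires Gaussian or bounded data of known scale. It also goes beyond a recent threshold of Zinovev, which is valid under symmetry but is limited to seminorms and can be arbitrarily conservative in high dimension.
\end{abstract}

\section{Introduction}

Let $\bY=(\bY^1,\dots,\bY^n)$ be a sample of vectors of $\R^K$, symmetric about an unknown point $\mu$, and let $\oY$ be their average. Nothing is known about the dependence between coordinates, and $K$ may be arbitrarily large. Given $\phi:\R^K\to\R$, we look for a threshold $t_\alpha(\bY)$ such that the region
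\[
\{x\in\R^K:\ \phi(\oY-x)\le t_\alpha(\bY)\}
\]
misses $\mu$ with probability at most $\alpha$, and as close to $\alpha$ as possible.

Such regions yield multiple tests. Reject ``$\mu_k=0$'' when $|\oY_k|>t_\alpha(\bY)$. If $\phi=\sup|\cdot|$, the family-wise error rate is at most $\alpha$. If $\phi(x)$ is the $r$-th largest of the $|x_k|$, the probability of $r$ or more false rejections is at most $\alpha$. The latter function is not convex for $r\ge2$.

Arlot, Blanchard and Roquain \cite[Theorem 2.1]{ABR07} consider i.i.d.\ data and a subadditive, positive-homogeneous $\phi$ with $|\phi|\le\|\cdot\|_p$. For exchangeable weights $V$, their thresholds are
\begin{align}
&\frac{\E[\phi(\oY_{[V-\oV]})\,|\,\bY]}{B_V}+\|\sigma\|_p\,\oP^{-1}(\alpha/2)\Big[\frac{C_V}{nB_V}+\frac1{\sqrt n}\Big]&&\text{(Gaussian data)},\label{eq:oldG}\\
&\frac{\E[\phi(\oY_{[V-\oV]})\,|\,\bY]}{A_V}+\frac{2M}{\sqrt n}\sqrt{\log(1/\alpha)}&&\text{(bounded symmetric data)}.\label{eq:oldB}
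\end{align}
Here $\oY_{[w]}=n^{-1}\sum_iw_i\bY^i$, and the positive constants $A_V,B_V,C_V$ depend on the law of $V$. The user must know $\|\sigma\|_p$, where $\sigma$ is the vector of standard deviations, or a bound $M$ on $\|\bY^i-\mu\|_p$. The same authors give a Rademacher quantile threshold with a remainder term, and ask for a result resting on symmetry alone; see also \cite{ABR10}.

Maillard and Saumard \cite{MS26} refined \eqref{eq:oldB} into a bound of Bernstein type, which still involves $M$ and a variance. Gaussian approximation \cite{CCK13,CCKK22} shows that resampled quantiles of maxima have asymptotically exact level, under moment conditions and a growth condition on $K$. The closest result to ours is due to Zinovev \cite{Zin26}, who answered the question above for seminorms. His threshold $c^*$ is the upper $\alpha$-quantile of $\phi(\oY_{[V-\oV]})/(1-|\oV|)$ for i.i.d.\ Rademacher weights, the ratio being $+\infty$ when $|\oV|=1$. It is valid under symmetry alone. Its error probability is shown to tend to $\alpha$ for fixed $K$ under a fourth moment, and for sub-exponential coordinates when $\log K=o(n^{1/3})$.

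We remove the conditions on $\phi$, on $K$ and on moments, and we obtain a rate. The error probability of our threshold lies between $\alpha-O(\log n/n)$ and $\alpha$, up to ties (Theorem~\ref{th:main}), and the correction that we use has the optimal order (Theorem~\ref{th:sharp}). To our knowledge both results are new.

The resampling scheme itself is old \cite{Har69,McC69}, and it is the random hold-out $(n/2)$ of \cite{ABR07}. It amounts to flipping exactly half of the signs, which cancels $\mu$. The difficulty is that balanced sign vectors do not form a group, so the usual theory of exact tests does not apply. Southworth, Kim and Owen \cite{SKO09} showed that balanced permutation tests can be invalid for this reason. Barber and Ramdas \cite{BR26} give guarantees for tests without joint exchangeability, and discuss balanced permutations and Hadamard matrices. Exactness can be kept by using at most $n$ mutually orthogonal sign vectors \cite{KH22,Kon23}; we return to this in Section~\ref{sec:comp}. Our main tool comes from Klartag and Regev \cite{KR11}, who proved that a random equator samples any large subset of the sphere accurately.

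We use the following notation.
\begin{itemize}
\item $\oY_I$ is the average of the $\bY^i$, $i\in I$. Sign vectors are multiplied coordinate-wise.
\item $\oP$ is the upper tail of the standard Gaussian law, and $z_\alpha=\oP^{-1}(\alpha/2)$.
\item $\ell(a)=\log(e/a)$ for $a\in(0,1]$.
\end{itemize}
Only the first of the following assumptions is needed for the main results. The other two serve for comparisons.
\begin{itemize}
\item[(SA)] The law of $(x_i(\bY^i-\mu))_{i\le n}$ is the same for all $x\in\{-1,1\}^n$. This holds if the $\bY^i$ are independent and symmetric about $\mu$, with possibly different laws.
\item[(GA)] The $\bY^i$ are i.i.d.\ Gaussian with mean $\mu$.
\item[(BA)] $\|\bY^i-\mu\|_p\le M$ almost surely, for all $i$.
\end{itemize}

Section~2 presents the confidence region and compares it with earlier ones. Section~3 determines the optimal correction. Section~4 contains the proofs.

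\section{Confidence region using half-samples}

Let $n\ge4$ and $m=4\lfloor n/4\rfloor$. Let $I$ be a uniform random subset of $\{1,\dots,m\}$ of size $m/2$, independent of $\bY$. For $\beta<1$, put
\[
q_\beta(\bY)=\inf\{t\in\R:\ \Pb_I(\phi(\oY-\oY_I)>t)\le\beta\},
\]
which is $+\infty$ if $\beta<0$. Write $W_i=1-2\cdot\one_{i\in I}$. When $4\mid n$, the vector $W$ is uniform among sign vectors with sum zero, and $\oY-\oY_I=\oY_{[W]}$. The level will be corrected by
\begin{equation}\label{eq:eta}
\eta_n(\alpha)=\min\Big\{\frac{3\sqrt\alpha}{2(n-1)}\log\frac{40n}{\sqrt\alpha}\ ,\ \frac{31\,\alpha}{n}\log\frac e\alpha\,\log\frac{en}\alpha\Big\}.
\end{equation}

\begin{theorem}\label{th:main}
Let $\alpha\in(0,1/2]$, let $\bY$ satisfy (SA), and let $\phi:\R^K\to\R$ be measurable. Set $\eta=\eta_m(\alpha)$ and $t_\alpha(\bY)=q_{\alpha-\eta}(\bY)$.
\begin{enumerate}
\item If $4\mid n$, then
\begin{align}
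\Pb\big(\phi(\oY-\mu)>t_\alpha(\bY)\big)&\le\alpha,\label{eq:up}\\
\Pb\big(\phi(\oY-\mu)\ge t_\alpha(\bY)\big)&\ge\alpha-2\eta.\label{eq:low}
\end{align}
\item If $\phi$ is convex, then \eqref{eq:up} holds for every $n\ge4$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Part 2 covers every $\phi$ allowed in \eqref{eq:oldG} and \eqref{eq:oldB}. To use part 1 for general $n$, discard at most three observations.
\item For $n=1000$ and $\alpha=0.05$, as in the experiments of \cite{ABR07}, we have $\eta<0.0041$. In the absence of ties, the error probability is then between $0.041$ and $0.05$, whatever $K$, $\phi$ and the symmetric law.
\item The threshold is finite only if $\eta\le\alpha$. This excludes small samples, and levels with $\log(1/\alpha)$ of larger order than $\sqrt n$. There the threshold $c^*$, which is finite for $\alpha\ge2^{1-n}$, remains preferable.
\end{enumerate}
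\end{remark}

In the rest of this section, $4\mid n$, $\alpha\le1/2$ and $\eta=\eta_n(\alpha)$.

\subsection{Comparison with the concentration thresholds}

Although $t_\alpha$ uses neither $M$ nor $\sigma$, it improves on both \eqref{eq:oldG} and \eqref{eq:oldB} under their own assumptions.

\begin{proposition}\label{pr:bounded}
Assume (BA), and let $\phi$ be subadditive with $|\phi|\le\|\cdot\|_p$. If $\eta<\alpha$, then almost surely
\[
t_\alpha(\bY)\le\E[\phi(\oY_{[W]})\,|\,\bY]+M\sqrt{\frac{2}{n-2}\log\frac1{\alpha-\eta}}\ .
\]
\end{proposition}

The first term is that of \eqref{eq:oldB} for random hold-out $(n/2)$ weights, and by \cite[Proposition 2.6]{ABR07} no other weights give \eqref{eq:oldB} a smaller expectation. For these weights, $t_\alpha$ is below \eqref{eq:oldB} almost surely as soon as $\alpha-\eta>\alpha^{2(n-2)/n}$. For $\alpha=0.05$ this holds when $n\ge72$. Asymptotically, the constant $2$ becomes $\sqrt2$.

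In the Gaussian case we can compare $t_\alpha$ with the ideal threshold $t^*_\alpha=\inf\{t:\Pb(\phi(\oY-\mu)>t)\le\alpha\}$.

\begin{proposition}\label{pr:gauss}
Assume (GA), and let $\phi$ be measurable.
\begin{itemize}
\item[(i)] For $0<u<\beta<v<1$,
\[
\Pb(q_\beta>t^*_u)\le\frac{u}{(n-1)(\beta-u)^2},\qquad
\Pb(q_\beta<t^*_v)\le\frac{v}{(n-1)(v-\beta)^2}.
\]
\item[(ii)] For fixed $\alpha$, we have $t_\alpha/t^*_\alpha=1+O_{\Pb}(n^{-1/2})$, uniformly over $K$, the covariance, and all seminorms $\phi$ with $t^*_\alpha>0$.
\item[(iii)] For any $\phi$ and $V$ allowed in \eqref{eq:oldG}, the probability that $t_\alpha$ exceeds \eqref{eq:oldG} is at most $C_\alpha/n$, where $C_\alpha$ depends only on $\alpha$.
\end{itemize}
\end{proposition}

\subsection{Comparison with Rademacher quantiles}

The two quantile thresholds based on independent signs satisfy no analogue of Theorem~\ref{th:main}. Take Gaussian data with identity covariance and $\phi=\sup|\cdot|$. Fix $n$ and let $K\to\infty$. The maximum of $K$ independent standard Gaussian moduli is equivalent to $\sqrt{2\log K}$ in probability. Hence, for every sign vector $V$,
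\[
\phi(\oY_{[V-\oV]})\big/\phi(\oY-\mu)\longrightarrow(1-\oV^2)^{1/2}\quad\text{in probability}.
\]
The limit is less than $1$ unless $\oV=0$. So the error probability of the plain Rademacher quantile tends to $1$, once $n$ is large enough that $\Pb(\oV=0)\le\alpha$. After division by $1-|\oV|$, the limit exceeds $1$ unless $\oV=0$. Since $\Pb(\oV\neq0)>1/2$, the error probability of $c^*$ tends to $0$. That of $t_\alpha$ stays in $[\alpha-2\eta,\alpha]$.

The price of validity is also of smaller order. In fixed dimension and for regular laws, $c^*$ exceeds the plain quantile by a factor $1+\sqrt{2/(\pi n)}+o_{\Pb}(n^{-1/2})$ \cite{Zin26}. Under (GA) and for any seminorm, passing from $\alpha$ to $\alpha-\eta$ multiplies the ideal threshold by at most $z_{\alpha-\eta}/z_\alpha=1+O(\log n/n)$; see \eqref{eq:S}.

\subsection{Sampling by balanced signs}

Because $n/2$ is even, $W$ belongs to the group
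\[
G=\{x\in\{-1,1\}^n:\ x_1\cdots x_n=1\}.
\]
From now on $\pi$ is the uniform law on $G$, and norms and scalar products of functions refer to $\pi$. For $f:G\to\R$, define
\[
Tf(x)=\E_W f(xW),\qquad f_2(x)=\sum_{i<j}\langle f,x_ix_j\rangle\,x_ix_j .
\]
Theorem~\ref{th:main} holds because $Tf$ is almost constant.

\begin{proposition}\label{pr:bil}
Let $a,b\in(0,1]$ and $s=\ell(a)\ell(b)/n\le1/30$. Let $f,g:G\to[0,1]$ satisfy $\E_\pi g\le a$ and $\E_\pi f\le b$. Then $\Delta=\langle g,Tf\rangle-\E_\pi g\,\E_\pi f$ satisfies
\[
|\Delta|\le30\,abs,\qquad\Big|\Delta+\frac{\langle g,f_2\rangle}{n-1}\Big|\le450\,abs^2 .
\]
\end{proposition}

The first inequality is the discrete form of \cite[Theorem 5.2]{KR11}. It is sketched, apart from the parity issue, in Section~2 of that paper, and we follow their method. The second inequality is needed for the sharp constant.

\begin{proposition}\label{pr:tail}
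Suppose $\eta\le\alpha$. There is $\gamma\in(0,\eta)$ such that, for every $f:G\to[0,1]$ with $\E_\pi f\le\alpha$ and each choice of sign,
\[
\pi\big(\pm(Tf-\E_\pi f)\ge\eta-\gamma\big)\le\gamma .
\]
\end{proposition}

\subsection{Computation}\label{sec:comp}

Suppose $\eta\le\alpha$, and replace $t_\alpha$ by the $k$-th largest value of $\phi(\oY_{[W]})$ among $B$ independent draws. On the event $\phi(\oY-\mu)\le t_\alpha$, each draw is at least $\phi(\oY-\mu)$ with conditional probability more than $\alpha-\eta$. So the error probability is at most $\alpha+\Pb(\mathrm{Bin}(B,\alpha-\eta)<k)$.

For small samples one can instead combine the orthogonal signs of \cite{KH22} with the random base point of \cite{RBCT23}. Take orthogonal sign vectors $H_0,\dots,H_B$, draw $J$ uniformly in $\{0,\dots,B\}$, and use the $k$-th largest of the $\phi(\oY_{[H_jH_J]})$, $j\ne J$. Under (SA), the centered sample flipped by $H_J$ is independent of $J$. The rank of $\phi(\oY-\mu)$ is therefore uniform, and the error probability is $k/(B+1)$ up to ties. This variant is randomized, depends on the order of the sample, and cannot reach levels below $1/n$. The threshold $t_\alpha$ has none of these drawbacks.

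\section{Optimal correction of the level}

In smooth problems of fixed dimension, one expects two-sided resampling regions to have a coverage error of order $1/n$. The logarithms in \eqref{eq:eta} might therefore look like an artifact of the proof. We show that they are necessary.

Let $\mathcal E_n(\alpha)$ be the supremum of $\Pb(\phi(\oY-\mu)>q_\alpha(\bY))$ over all $K$, all measurable $\phi$ and all samples satisfying (SA). This is the worst error probability of the uncorrected quantile. Put
\[
\kappa(\alpha)=\sqrt{2/\pi}\;z_\alpha e^{-z_\alpha^2/2},\qquad
\delta_n(\alpha)=\kappa(\alpha)\,\frac{\log(n/\alpha)}n ,
\]
where $\pi$ under the square root is the usual constant.

\begin{theorem}\label{th:sharp}
Let $n\to\infty$ along multiples of $4$, and let $\alpha=\alpha_n\in(0,1/2]$ satisfy $\log(1/\alpha)=o(\sqrt n)$. Then
\[
\mathcal E_n(\alpha)=\alpha+(1+o(1))\,\delta_n(\alpha).
\]
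The same holds if the supremum is restricted to $\phi=\sup|\cdot|$ and to i.i.d.\ bounded symmetric observations.
\end{theorem}

\begin{remark}\label{rk:sharp}
\begin{enumerate}
\item Apply the theorem at level $\alpha-\theta\delta_n(\alpha)$, with $\theta\ge0$ fixed. For large $n$, this corrected quantile is always valid at level $\alpha$ if $\theta>1$, and is not if $\theta<1$.
\item Since $\kappa(\alpha)\asymp\alpha\ell(\alpha)$, the correction \eqref{eq:eta} is optimal up to a universal factor over the whole range. For $\alpha=0.05$, we have $\delta_n\approx0.23\log n/n$ and $\eta_n\approx0.34\log n/n$ as $n\to\infty$.
\item Divisibility by $4$ matters. If $n\equiv2\pmod 4$ and all subsets of size $n/2$ are used, the worst error probability is at least $1/2$ at every nominal level, even for $\phi=\sup|\cdot|$.
\end{enumerate}
\end{remark}

\section{Proofs}

Unless stated otherwise, $4\mid n$. For $N:G\to\R$, define
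\[
\pv(x)=\Pb_W(N(xW)\ge N(x)),\qquad \pv^-(x)=\Pb_W(N(xW)>N(x)).
\]

\begin{lemma}\label{le:rank}
For every $N$ and $b\in(0,1)$, there is $f:G\to[0,1]$ with mean $b$ such that, for all $\beta$,
\[
\pi(\pv\le\beta)\le b+\pi(Tf\le\beta),\qquad\pi(\pv^-\le\beta)\ge b-\pi(Tf>\beta).
\]
\end{lemma}

\begin{proof}
Choose $t$ with $\pi(N>t)\le b\le\pi(N\ge t)$, and $f$ with mean $b$ such that $\one_{N>t}\le f\le\one_{N\ge t}$. If $N(x)\le t$, then $\pv(x)\ge Tf(x)$. If $N(x)\ge t$, then $\pv^-(x)\le Tf(x)$. The two claims follow.
\end{proof}

The next lemma is the standard comparison of a Rademacher chaos with a Gaussian one.

\begin{lemma}\label{le:chaos}
Let $Q(x)=\sum_{i<j}c_{ij}x_ix_j$ with $\sum c_{ij}^2\le1$. For $u\in(0,1)$,
\[
\E_\pi e^{uQ/\sqrt2}\le2e^{-u/2}(1-u)^{-1/2}.
\]
\end{lemma}

\begin{proof}
At the cost of a factor $2$, replace $\pi$ by the uniform law on the cube, and expand the exponential. Each mixed moment of independent signs is nonnegative and at most the corresponding moment of a standard Gaussian vector $\xi$. So the expectation can only increase if $Q$ is replaced by $\sum|c_{ij}|\xi_i\xi_j$.

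After diagonalization, the exponent has the law of $\frac12\sum u_i\xi_i^2$, where $\sum u_i=0$ and $\sum u_i^2\le u^2<1$. In particular the expansion converges absolutely. The logarithm of the expectation is $\frac12\sum_{k\ge2}\sum_iu_i^k/k\le\frac12\sum_{k\ge2}u^k/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bil}]
The characters $\chi_S(x)=\prod_{i\in S}x_i$ satisfy $\chi_S=\chi_{S^c}$ on $G$. Taking $|S|\le n/2$, with one set from each complementary pair of size $n/2$, gives an orthonormal basis. Let $f_k$ be the part of $f$ with $|S|=k$. Then $Tf=\sum_k\lambda_kf_k$, where $\lambda_k=\E[W_1\cdots W_k]$. Since $\prod_i(1+tW_i)=(1-t^2)^{n/2}$, we have $\lambda_k=0$ for odd $k$, and
\begin{equation}\label{eq:eig}
\lambda_{2j}=(-1)^j\binom{n/2}{j}\Big/\binom n{2j}=(-1)^j\prod_{i=1}^j\frac{2i-1}{n-2i+1}.
\end{equation}
For $2j\le n/2$, the numbers $|\lambda_{2j}|$ decrease. They are at most $(2j/n)^j$, because $\prod_{i\le j}(2i-1)\le j^j$.

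The hypercontractive inequality \cite[Theorem 9.21]{OD14} states that a polynomial of degree $k$ on the cube has $L^r$ norm at most $(r-1)^{k/2}$ times its $L^2$ norm, for $r\ge2$. The $L^2$ norm of $f_{2j}$ is the same on $G$ and on the cube. Hence H\"older's inequality gives
\[
\|f_{2j}\|_2^2=\langle f,f_{2j}\rangle\le b^{1-1/r}\,2^{1/r}(r-1)^j\,\|f_{2j}\|_2 .
\]
With $r=1+\max(1,\ell(b)/j)$ we have $(2/b)^{1/r}\le e^j$, so
\[
\|f_{2j}\|_2\le b\,\big(e\max(1,\ell(b)/j)\big)^j .
\]
The same holds for $g$ and $a$.

Let $\ell^*=\max(\ell(a),\ell(b))$ and $J=\lfloor\ell^*\rfloor+1$, so that $2\le J\le2\ell^*\le n/15$. We have $\Delta=\sum_{j\ge1}\lambda_{2j}\langle g_{2j},f_{2j}\rangle$. For $j<J$, the $j$-th term has modulus at most
\[
ab\Big(\frac{2j}n\cdot e^2\,\frac{\ell(a)\ell(b)}j\Big)^j\le ab(15s)^j .
\]
By Cauchy--Schwarz, the terms with $j\ge J$ together contribute at most
\[
|\lambda_{2J}|\sqrt{ab}\le ab\,(2eJ/n)^J\le ab(15s)^J .
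\]
The term $j=1$ equals $-\langle g,f_2\rangle/(n-1)$. Since $15s\le1/2$, summing from $j=1$ and from $j=2$ gives the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tail}]
Suppose first that $\eta$ is the second term in \eqref{eq:eta}. Take $\gamma=\alpha/n$ and $s=\ell(\gamma)\ell(\alpha)/n$. Then $\eta=31\alpha s$ and $1/n<s\le1/31$. If the event $E$ in question had $\pi(E)>\gamma$, Proposition~\ref{pr:bil} with $g=\gamma\one_E/\pi(E)$ would give $\eta-\gamma\le30\alpha s$. This contradicts $s>1/n$.

Suppose now that $\eta=\frac32\tau L$, where $\tau=\sqrt\alpha/(n-1)$ and $L=\log(40n/\sqrt\alpha)$. The condition $\eta\le\alpha$ reads $(n-1)\sqrt\alpha\ge\frac32L$. As $\alpha\le1/2$, it forces $n\ge16$, hence $L\ge6.8$ and $\tau\ge10/(n-1)^2$. Take $\gamma=\frac52\tau$, so that
\[
\eta-\gamma=\tfrac32\tau(L-\tfrac52)+\tfrac54\tau .
\]
By \eqref{eq:eig}, $Tf-\E_\pi f=-f_2/(n-1)+R$, with $\|f_2\|_2\le\sqrt\alpha$ and $\|R\|_2\le|\lambda_4|\sqrt\alpha=3\tau/(n-3)$. Lemma~\ref{le:chaos} with $u=2\sqrt2/3$ gives $\E_\pi\exp(\mp\frac23f_2/\sqrt\alpha)\le5.3$. By the Markov and Chebyshev inequalities,
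\begin{align*}
\pi\Big(\mp\frac{f_2}{n-1}\ge\tfrac32\tau(L-\tfrac52)\Big)&\le5.3\,e^{5/2-L}\le1.7\,\tau,\\
\pi\big(|R|\ge\tfrac54\tau\big)&\le\frac{5.76}{(n-3)^2}\le\frac8{(n-1)^2}\le0.8\,\tau .
\end{align*}
These two bounds add up to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\eta\le\alpha$. Let $4\mid n$ and
\[
N(x)=\phi\Big(\frac1n\sum_{i=1}^nx_i(\bY^i-\mu)\Big).
\]
Then $N(\one)=\phi(\oY-\mu)$, and $N(W)=\phi(\oY-\oY_I)$ since $\sum_iW_i=0$. As $W$ takes finitely many values, $N(\one)>q_\beta$ is equivalent to $\pv(\one)\le\beta$, and $N(\one)\ge q_\beta$ is equivalent to $\pv^-(\one)\le\beta$. Flipping the centered sample by $x\in G$ preserves its law and turns $N$ into $N(x\,\cdot)$. Averaging over $x$, we get
\begin{equation}\label{eq:red}
\begin{aligned}
\Pb(\phi(\oY-\mu)>q_\beta)&=\E\,\pi(\pv\le\beta),\\
\Pb(\phi(\oY-\mu)\ge q_\beta)&=\E\,\pi(\pv^-\le\beta).
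\end{aligned}
\end{equation}

Let $\beta=\alpha-\eta$, and take $\gamma$ from Proposition~\ref{pr:tail}. For every $N$, Lemma~\ref{le:rank} with $b=\alpha-\gamma$ gives $\pi(\pv\le\beta)\le b+\gamma=\alpha$. If $\alpha>2\eta$, the same lemma with $b=\alpha-2\eta+\gamma$ gives $\pi(\pv^-\le\beta)\ge b-\gamma=\alpha-2\eta$. Otherwise \eqref{eq:low} is trivial. This proves part 1.

For part 2, let $G$ be the group in dimension $m$, and define $N$ as above with the last $n-m$ signs equal to $1$. The preceding argument still gives $\Pb(\pv(\one)\le\beta)\le\alpha$. Moreover,
\[
\frac1n\sum_{i=1}^nW_i(\bY^i-\mu)=\Big(1-\frac mn\Big)(\oY-\mu)+\frac mn(\oY-\oY_I).
\]
By convexity, $N(W)\ge N(\one)$ implies $\phi(\oY-\oY_I)\ge N(\one)$. Hence $N(\one)>q_\beta$ implies $\pv(\one)\le\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bounded}]
Fix $\bY$. Exchanging an element of $I$ with one outside $I$ changes $\phi(\oY-\oY_I)$ by at most $4M/n$. Draw the elements of $I$ one at a time, and consider the Doob martingale of this quantity.

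Couple two possible values $i,i'$ of the $k$-th draw by the transposition of $i$ and $i'$. The resulting sets differ only if the other value is never drawn, which has probability $(n/2)/(n-k)$. So the $k$-th increment has conditional range at most $c_k=2M/(n-k)$, and
\[
\sum_{k=1}^{n/2}c_k^2\le4M^2\int_{(n-1)/2}^{n-1/2}\frac{dt}{t^2}\le\frac{4M^2}{n-2}.
\]
By the Azuma--Hoeffding inequality, an upper deviation $t$ from the mean has probability at most $\exp(-(n-2)t^2/(2M^2))$. Set this equal to $\alpha-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:gauss}]
Let $U$ be exchangeable and independent of $\bY$, with $\sum U_i=0$ and $\sum U_i^2=n$. Let $U'$ be an independent copy, and $\rho=n^{-1}\sum U_iU_i'$. Since $\E U_1=0$, $\E U_1^2=1$ and $\E U_1U_2=-1/(n-1)$, we have $\E\rho=0$ and $\E\rho^2=1/(n-1)$.

Given $U$ and $U'$, the vectors $\oY_{[U]}$ and $\oY_{[U']}$ are $\rho$-correlated Gaussian copies of $\oY-\mu$. For square integrable $h$, the Hermite expansion shows that their images under $h$ have covariance $\sum_{k\ge1}c_k\rho^k$, where $c_k\ge0$ and $\sum c_k=\var h(\oY-\mu)$. As $|\rho|\le1$, the variable $\widehat h=\E_Uh(\oY_{[U]})$ satisfies
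\begin{equation}\label{eq:var}
\E\widehat h=\E h(\oY-\mu),\qquad\var\widehat h\le\frac{\var h(\oY-\mu)}{n-1}.
\end{equation}

(i) Take $U=W$, and choose $h$ with mean $u$ such that $\one_{\phi>t_u^*}\le h\le\one_{\phi\ge t_u^*}$. If $q_\beta>t_u^*$, then $\widehat h>\beta$. For the analogous $h$ with mean $v$, the event $q_\beta<t_v^*$ implies $\widehat h\le\beta$. Chebyshev's inequality gives both bounds.

(ii) Let $X$ be a centered Gaussian vector and $C$ a closed symmetric convex set. By \cite{LO99}, $\Pb(X\notin C)\le2\oP(z)$ implies $\Pb(X\notin\lambda C)\le2\oP(\lambda z)$ for all $z>0$ and $\lambda\ge1$. For a seminorm, this gives
\begin{equation}\label{eq:S}
t_v^*\le t_u^*\le(z_u/z_v)\,t_v^*\qquad(0<u\le v<1).
\end{equation}
Apply (i) with $\beta=\alpha-\eta$ and $u,v=\alpha\mp x/\sqrt n$, and note that $\eta=o(n^{-1/2})$.

(iii) Let $\varsigma=\|\sigma\|_p/\sqrt n$, which we may assume positive, and $e_\phi=\E\phi(\oY-\mu)$. The variable $\phi(\oY-\mu)$ is a convex $\varsigma$-Lipschitz function of a standard Gaussian vector \cite[proof of Proposition 2.8]{ABR07}. Its variance is at most $\varsigma^2$ by Poincar\'e's inequality. Its median is at most its mean \cite{Kwa94}, and it exceeds its median by more than $\varsigma t$ with probability at most $\oP(t)$, for $t\ge0$ \cite{Bor75}. Hence
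\[
t^*_{2\alpha/3}\le e_\phi+\varsigma\,\oP^{-1}(2\alpha/3).
\]

By definition, $B_V=\E S$ with $S^2=n^{-1}\sum(V_i-\oV)^2$. Let $U=(V-\oV)/S$, under the law of $V$ reweighted by $S/B_V$. By homogeneity, the first term of \eqref{eq:oldG} is $\widehat\phi$ for this $U$. By \eqref{eq:var}, it has mean $e_\phi$ and variance at most $\varsigma^2/(n-1)$. The second term is at least $\varsigma\,\oP^{-1}(\alpha/2)$. So \eqref{eq:oldG} is below $t^*_{2\alpha/3}$ with probability at most
\[
(n-1)^{-1}\big(\oP^{-1}(\alpha/2)-\oP^{-1}(2\alpha/3)\big)^{-2}.
\]
By (i), $\Pb(t_\alpha>t^*_{2\alpha/3})\le24/(\alpha(n-1))$ once $\eta\le\alpha/6$. The remaining values of $n$ are absorbed into $C_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Passing to subsequences, we may assume $\alpha\to\alpha_0\in[0,1/2]$. Write $\kappa=\kappa(\alpha)$, $\delta=\delta_n(\alpha)$, $a=\alpha/n$, $\Lambda=\log(1/a)$ and $s=\ell(a)\ell(\alpha)/n$. For a standard Gaussian variable $\xi$,
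\[
\kappa=\E\big[(\xi^2-1)\one_{|\xi|>z_\alpha}\big]\asymp\alpha\ell(\alpha),
\]
and $\kappa\sim2\alpha\log(1/\alpha)$ if $\alpha_0=0$. The hypothesis gives
\[
s\to0,\qquad\delta\asymp\alpha s,\qquad a=o(\delta),\qquad\log(1/\delta)\sim\Lambda=o(\sqrt n).
\]

\emph{Step 1: spread measures.} Call a probability $\nu$ on $G$ \emph{spread} if $d\nu/d\pi\le1/a$. The uniform law on any set of measure at least $a$ is spread. The estimates below are uniform over spread $\nu$ and over $f:G\to[0,1]$ with a given mean $b\sim\alpha$. Proposition~\ref{pr:bil} with $g=a\,d\nu/d\pi$ gives
\begin{equation}\label{eq:exp}
\E_\nu Tf=b-\frac{\E_\nu f_2}{n-1}+o(\delta).
\end{equation}
If $h:G\to[0,1]$ has mean $c>0$, Jensen's inequality gives, for any $X:G\to\R$,
\begin{equation}\label{eq:jensen}
c^{-1}\langle h,X\rangle\le\log(1/c)+\log\E_\pi e^X .
\end{equation}
Take $X=uh_2/(\sqrt2\|h_2\|_2)$ with $u$ close to $1$, and use Lemma~\ref{le:chaos}. This yields
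\begin{equation}\label{eq:lev}
\|h_2\|_2\le(\sqrt2+o(1))\,c\log(1/c)\qquad\text{as }c\to0 .
\end{equation}

\emph{Step 2: the quadratic term.} We claim that
\begin{equation}\label{eq:claim}
\E_\nu f_2\le(1+o(1))\,\kappa\Lambda .
\end{equation}
If $\alpha_0=0$, this follows from $\E_\nu f_2=\langle g_2,f_2\rangle/a$ and \eqref{eq:lev}.

Let $\alpha_0>0$. For an orthogonal projection $P$ of rank $d$, a standard Gaussian vector $\zeta$ and $u\in(0,1)$,
\[
\E_\pi e^{u|Px|^2/2}=\E_\zeta\E_\pi e^{\sqrt u\,x\cdot P\zeta}\le2\,\E e^{u|P\zeta|^2/2}=2(1-u)^{-d/2}.
\]
By \eqref{eq:jensen}, for bounded $d$,
\begin{equation}\label{eq:proj}
\E_\nu|Px|^2\le(2+o(1))\Lambda .
\end{equation}

Write $f_2(x)=\frac12x^\top\Gamma x$, where $\Gamma=\E_\pi[f(x)(xx^\top-\mathrm{Id})]$ has zero diagonal and $\|\Gamma\|_F^2=2\|f_2\|_2^2\le1$. Fix $\eps\in(0,1)$. Let $H$ index the rows of $\Gamma$ with Euclidean norm above $\eps^2$, so that $|H|\le\eps^{-4}$. Let $\Gamma'$ be $\Gamma$ with the rows and columns in $H$ set to zero. By \eqref{eq:proj} with $d=1$,
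\[
\E_\nu|x^\top(\Gamma-\Gamma')x|\le2\sum_{i\in H}\E_\nu|(\Gamma x)_i|+|H|=O_\eps(\sqrt\Lambda).
\]
Split $\Gamma'=\Gamma_++\Gamma_-+\Gamma_0$ according to whether the eigenvalues are above $\eps$, below $-\eps$, or in between. Then $x^\top\Gamma_-x\le0$, the rank of $\Gamma_+$ is at most $\eps^{-2}$, and $|\tr\Gamma_0|=|\tr(\Gamma_++\Gamma_-)|\le1/\eps$.

The Hanson--Wright inequality \cite{RV13} states that, for independent signs, a deviation $t$ of $x^\top Ax$ from $\tr A$ has probability at most $2\exp(-c_1\min(t^2/\|A\|_F^2,\,t/\|A\|_{\rm op}))$, with $c_1>0$ universal. Hence $\nu(x^\top\Gamma_0x-\tr\Gamma_0>t)\le4e^{\Lambda-c_1t/\eps}$ for $t\ge1/\eps$. Integrating,
\[
\E_\nu x^\top\Gamma_0x\le\eps\Lambda/c_1+O_\eps(1).
\]

Now let $v$ be a unit eigenvector of $\Gamma'$ with eigenvalue $\lambda>\eps$. It vanishes on $H$, and $|v_i|\le\eps^2/\lambda\le\eps$ for all $i$. With $z=z_{\alpha_0}$,
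\[
\lambda=\E_\pi\big[f(x)\,((v\cdot x)^2-1)\big]\le b(z^2-1)+\E_\pi\big((v\cdot x)^2-z^2\big)_+ .
\]
Under $\pi$, the first $n-1$ signs are independent, and the last one contributes at most $\eps$ to $v\cdot x$. The fourth moment of $v\cdot x$ is bounded. By Lindeberg's theorem, the last expectation is therefore at most $\E(\xi^2-z^2)_++\omega(\eps)$, where $\omega$ depends on neither $n$ nor $v$, and $\omega(\eps)\to0$ as $\eps\to0$. Thus $\lambda\le\kappa+\omega(\eps)+o(1)$.

Applying \eqref{eq:proj} to the range of $\Gamma_+$ and adding the contributions, we get
\[
\E_\nu f_2\le\big(\kappa+\omega(\eps)+\eps/c_1+o(1)\big)\Lambda .
\]
Since $\eps$ is arbitrary and $\kappa\to\kappa(\alpha_0)>0$, this proves \eqref{eq:claim}.

\emph{Step 3: upper bound.} Fix $\theta>1$ and take $b=\alpha+\theta\delta$. By \eqref{eq:exp} and \eqref{eq:claim}, for large $n$ we have $\E_\nu Tf>\alpha$ for every spread $\nu$. Therefore $\pi(Tf\le\alpha)<a$. Lemma~\ref{le:rank} and \eqref{eq:red} give $\mathcal E_n(\alpha)\le\alpha+\theta\delta+a$.

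\emph{Step 4: an extremal function on $G$.} Let $Z(x)=n^{-1/2}\sum x_i$, which takes values in $4n^{-1/2}\mathbb Z$. By Stirling's formula, $\pi(Z=t)\sim4n^{-1/2}|\oP'(t)|$ uniformly over lattice points with $|t|\le3\sqrt\Lambda=o(n^{1/4})$. Hoeffding's inequality gives $\pi(|Z|\ge t)\le4e^{-t^2/2}$, which handles larger values. Summing,
\begin{equation}\label{eq:md}
\pi(|Z|>t)\sim\pi(|Z|\ge t)\sim2\oP(t)\qquad\text{uniformly for }0\le t\le2\sqrt\Lambda .
\end{equation}

Fix $\theta\in(0,1)$ and a large constant $C_0$. List the pairs $\{x,-x\}\subset G$ by decreasing $|Z|$. Let $\cA\subset\cB$ be the initial segments of measures $C_0\delta$ and $\alpha+\theta\delta$, both rounded up to a multiple of $2^{2-n}=o(a)$. Define the even function
\[
N=2\ \text{ on }\cB\setminus\cA,\qquad N=1\ \text{ on }\cA,\qquad N=0\ \text{ elsewhere}.
\]
Then $\pv=T\one_{\cB\setminus\cA}$ on $\cB\setminus\cA$, and $\pv=T\one_{\cB}$ on $\cA$. We show that $\pv\le\alpha$ on almost all of $\cB$.

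If $C_0$ is large enough, Proposition~\ref{pr:bil} gives, for every spread $\nu$,
\[
\E_\nu T\one_{\cB\setminus\cA}\le\pi(\cB\setminus\cA)+30\alpha s\le\alpha .
\]
So the part of $\cB\setminus\cA$ where $\pv>\alpha$ has measure less than $a$.

Let $t=\min_{\cB}|Z|$ and $t'=\min_{\cA}|Z|$. Both are below $2\sqrt\Lambda$ by Hoeffding's inequality. Put $\cB'=\{|Z|>t\}$ and $\cD=\cB\setminus\cB'$. By \eqref{eq:md},
\[
2\oP(t)\sim\alpha,\qquad\pi(\cD)=o(\alpha),\qquad t'^2\sim2\Lambda .
\]
Cauchy--Schwarz and \eqref{eq:lev} then give $\E_\nu(\one_{\cD})_2=o(\kappa\Lambda)$ for spread $\nu$. Since $\cB'$ is invariant under permutations of the coordinates, $(\one_{\cB'})_2=c\,(Z^2-1)$, where
\[
c=\frac{\E_\pi[\one_{\cB'}(Z^2-1)]}{2-2/n}\ge(1-o(1))\frac\kappa2 .
\]
If $\alpha_0>0$, this inequality follows from the central limit theorem and uniform integrability. If $\alpha_0=0$, the numerator is at least $\pi(\cB')(t^2-1)\sim2\alpha\log(1/\alpha)$.

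Consequently every spread $\nu$ carried by $\cA$ satisfies $\E_\nu(\one_{\cB})_2\ge(1-o(1))\kappa\Lambda$. By \eqref{eq:exp},
\[
\E_\nu T\one_{\cB}\le\alpha+(\theta-1+o(1))\delta<\alpha
\]
for large $n$. So the part of $\cA$ where $\pv>\alpha$ also has measure less than $a$, and
\begin{equation}\label{eq:ext}
\pi(\pv\le\alpha)\ge\alpha+\theta\delta-2a .
\end{equation}

\emph{Step 5: realization by i.i.d.\ data.} Extend $N$ to the cube by $N(x)=N(-x_1,x_2,\dots,x_n)$ for $x\notin G$. The extension is even, and $\pv$ has the same distribution on both cosets of $G$.

For $d\ge n$, define a linear map $\Psi:\R^d\to\R^K$ with one coordinate for each choice of $j_1<\dots<j_n$ and $x\in\{-1,1\}^n$, namely
\[
v\longmapsto(2n+N(x))\sum_{i=1}^nx_iv_{j_i}.
\]
Let $(e_j)$ be the canonical basis of $\R^d$. At $v=\sum x_ie_{j_i}$, the two coordinates indexed by $(j,\pm x)$ have modulus $n(2n+N(x))$. All others have modulus at most $(n-1)(2n+2)<2n^2$. Hence $\|\Psi v/n\|_\infty=2n+N(x)$.

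Take $\bY^i=\epsilon_i\Psi e_{J_i}$, with independent uniform signs $\epsilon_i$ and indices $J_i\in\{1,\dots,d\}$. These observations are i.i.d., bounded and symmetric about $0$. The threshold does not depend on their order. So, given distinct $J_1,\dots,J_n$, the error probability of $q_\alpha$ for $\phi=\sup|\cdot|$ equals $\pi(\pv\le\alpha)$. The indices are distinct with probability tending to $1$ as $d\to\infty$. By \eqref{eq:ext}, the restricted supremum is at least $\alpha+\theta\delta-2a$. Letting $\theta\to1$ here and in Step~3 proves the theorem.

For the last point of Remark~\ref{rk:sharp}, apply the construction of $\Psi$ to the even function $N(x)=1+x_1\cdots x_n$. When $n/2$ is odd, every balanced flip changes the sign of the product, so $\pv=0$ on half of the cube.
\end{proof}

\begin{thebibliography}{CCKK22}

\bibitem[ABR07]{ABR07}
S.~Arlot, G.~Blanchard and \'E.~Roquain. Resampling-based confidence regions and multiple tests for a correlated random vector. arXiv:math/0701605, 2007.

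\bibitem[ABR10]{ABR10}
S.~Arlot, G.~Blanchard and \'E.~Roquain. Some nonasymptotic results on resampling in high dimension, I: Confidence regions. {\em Ann. Statist.}, 38(1):51--82, 2010.

\bibitem[Bor75]{Bor75}
C.~Borell. The Brunn--Minkowski inequality in Gauss space. {\em Invent. Math.}, 30:207--216, 1975.

\bibitem[BR26]{BR26}
R.~F. Barber and A.~Ramdas. Monte Carlo testing: non-asymptotic guarantees without joint exchangeability. arXiv:2607.23010, 2026.

\bibitem[CCK13]{CCK13}
V.~Chernozhukov, D.~Chetverikov and K.~Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. {\em Ann. Statist.}, 41(6):2786--2819, 2013.

\bibitem[CCKK22]{CCKK22}
V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike. Improved central limit theorem and bootstrap approximations in high dimensions. {\em Ann. Statist.}, 50(5):2562--2586, 2022.

\bibitem[Har69]{Har69}
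J.~A. Hartigan. Using subsample values as typical values. {\em J. Amer. Statist. Assoc.}, 64:1303--1317, 1969.

\bibitem[KH22]{KH22}
N.~W. Koning and J.~Hemerik. More efficient exact group-invariance testing: using a representative subgroup. arXiv:2202.00967, 2022.

\bibitem[Kon23]{Kon23}
N.~W. Koning. More power by using fewer permutations. arXiv:2307.12832, 2023.

\bibitem[KR11]{KR11}
B.~Klartag and O.~Regev. Quantum one-way communication is exponentially stronger than classical communication. arXiv:1009.3640; conference version in {\em Proc. STOC}, 2011.

\bibitem[Kwa94]{Kwa94}
S.~Kwapie\'n. A remark on the median and the expectation of convex functions of Gaussian vectors. In {\em Probability in Banach Spaces, 9}, pages 271--272. Birkh\"auser, 1994.

\bibitem[LO99]{LO99}
R.~Lata{\l}a and K.~Oleszkiewicz. Gaussian measures of dilatations of convex symmetric sets. {\em Ann. Probab.}, 27(4):1922--1938, 1999.

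\bibitem[McC69]{McC69}
P.~J. McCarthy. Pseudo-replication: half samples. {\em Rev. Int. Statist. Inst.}, 37:239--264, 1969.

\bibitem[MS26]{MS26}
G.~Maillard and A.~Saumard. Concentration of the bootstrap empirical process, with applications to statistical inference. arXiv:2603.29415, 2026.

\bibitem[O'D14]{OD14}
R.~O'Donnell. {\em Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[RBCT23]{RBCT23}
A.~Ramdas, R.~F. Barber, E.~J. Cand\`es and R.~J. Tibshirani. Permutation tests using arbitrary permutation distributions. {\em Sankhya A}, 85, 2023. arXiv:2204.13581.

\bibitem[RV13]{RV13}
M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. {\em Electron. Commun. Probab.}, 18(82):1--9, 2013.

\bibitem[SKO09]{SKO09}
L.~K. Southworth, S.~K. Kim and A.~B. Owen. Properties of balanced permutations. {\em J. Comput. Biol.}, 16(4):625--638, 2009.

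\bibitem[Zin26]{Zin26}
R.~Zinovev. Confidence regions for a mean from sign-flipped residuals. arXiv:2611.40514, 2026.

\end{thebibliography}
\end{document}
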